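\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}{Question}
\numberwithin{equation}{section}

\title{Inversion sequences and the homology of subword order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sundaram's theorem on the action of the symmetric group $S_n$ on the rank-selected homology of subword order. For any nonempty set of ranks, we decompose the homology into tensor powers of the reflection representation $S_{(n-1,1)}$, one for each inversion sequence with a prescribed descent set. After adding or subtracting one copy of $S_{(n-1,1)}$, the homology becomes a sum of permutation modules on proper colourings of cycles.

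The argument treats all rank sets at once. It therefore also proves Sundaram's two nonnegativity conjectures, which she had established for three families of rank sets.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an alphabet with $n\ge 2$ letters, and let $A^*$ be the set of finite words over $A$. In \emph{subword order}, $u\le v$ means that $u$ is a subsequence of $v$; the rank of a word is its length. The study of the topology of this poset began with Farmer \cite{F}, and Bj\"orner \cite{Bj1} proved that its intervals are shellable. The group $S_n$ acts on $A^*$ by renaming letters.

Fix $k\ge 1$. For $T\subseteq[1,k]$, let $A^*(T)$ be the subposet of words whose length lies in $T$. We write $\alpha(T)$ for the permutation module on its maximal chains, and $\tilde H(T)$ for the reduced homology of its order complex in the top degree $|T|-1$. All modules are over $\mathbb C$, and signed sums are taken in the representation ring of $S_n$. Let $R=S_{(n-1,1)}$ be the reflection representation. For $1\le d\le n$, let $M_d$ be the permutation module on the cosets of the Young subgroup $S_1^d\times S_{n-d}$. Its Frobenius characteristic is $h_{(n-d,1^d)}=h_1^dh_{n-d}$, where $h_0=1$.

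Stanley, confirming a conjecture of Bj\"orner, showed that $\tilde H([1,k])\simeq R^{\otimes k}$ \cite[Theorem~4]{Bj1}. Sundaram extended this to other rank sets as follows. (We use the numbering of the arXiv version of \cite{Su}.)

\begin{thm}[Sundaram {\cite[Theorems 1 and 2]{Su}}]\label{Sundaram}
Let $T\subseteq[1,k]$ be nonempty.
\begin{enumerate}
\item $\alpha(T)$ is a direct sum of tensor powers of $R$, and also a direct sum of modules $M_d$ with $d\ge 1$.
\item $\tilde H(T)$ lies in the integer span of the $R^{\otimes j}$ with $j\ge 1$, and $\tilde H(T)+(-1)^{|T|}R$ lies in the integer span of the $M_d$ with $d\ge 2$.
\item Both expansions in Part (2) can be chosen with nonnegative coefficients if $T=[r,k]$, if $T=[1,k]\setminus\{r\}$, or if $|T|=2$.
\end{enumerate}
\end{thm}

She conjectured that both nonnegativity statements hold for every nonempty $T$ \cite[Conjectures 1 and 2]{Su}. Her proof of Part (3) handles the three families separately, using dual Whitney homology for the first, a formula for deleting an antichain for the second, and an estimate of binomial coefficients for the third. Passing to the modules $M_d$ then takes a second Whitney homology computation, and a binomial identity for each family. We know of no other proof of Theorem~\ref{Sundaram}, and of no earlier proof of the conjectures.

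In this paper we replace these computations by one formula that is valid for all $T$. By an \emph{inversion sequence} we mean an integer sequence $e=(e_1,\ldots,e_k)$ with $0\le e_i\le i$. We always put $e_{k+1}=0$. Let $\nu(e)$ be the number of nonzero entries of $e$, and define its \emph{descent set} to be
\[D(e)=\{i\in[1,k]: e_i>0 \text{ and } e_i\ge e_{i+1}\}.\]
Call a word $x_1\cdots x_j$ \emph{cyclically normal} if $x_i\ne x_{i+1}$ for all $i$, where $x_{j+1}=x_1$. For $j\ge1$, let $U_j$ be the permutation module on the cyclically normal words of length $j$ in $A^*$. In particular $U_1=0$. Our result is the following.

\begin{thm}\label{Main}
Let $T\subseteq[1,k]$ be nonempty. With $e$ ranging over inversion sequences, we have:
\begin{enumerate}
\item $\displaystyle \alpha(T)\simeq\bigoplus_{e:\,D(e)\subseteq T}R^{\otimes\nu(e)}$.
\item $\displaystyle \tilde H(T)\simeq\bigoplus_{e:\,D(e)=T}R^{\otimes\nu(e)}$, and $|T|\le\nu(e)\le\max T$ in each summand.
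\item $\displaystyle \tilde H(T)+(-1)^{|T|}R=\bigoplus_{e:\,D(e)=T}U_{\nu(e)}$.
\item The module in Part (1) is a direct sum of modules $M_d$ with $d\ge1$, and the module in Part (3) is a direct sum of modules $M_d$ with $d\ge 2$.
\end{enumerate}
\end{thm}

This contains Theorem~\ref{Sundaram} and both conjectures. The proof, in Sections~\ref{Background}--\ref{Permutation}, rests on three elementary counts (Lemmas~\ref{Superwords}, \ref{Descents} and~\ref{Cycles}). The only topological input is Theorem~\ref{Shellable}, which is also the starting point of \cite{Su}. No result of \cite{Su} is assumed.

Several of the ideas come from earlier work. The device of reading off characters from polynomials in $n-1$ is Stanley's \cite[Theorem~4]{Bj1}, and Sundaram used it to obtain the product formula for chains that we reprove as Proposition~\ref{Character}. The new step is Lemma~\ref{Descents}, which interprets this product in terms of descents. It is modelled on the classical count of permutations by descent set, and on Stanley's theory of edge labellings \cite[Sections 3.13--3.14]{EC1}. For related uses of descents, see Athanasiadis \cite{Ath} on injective words, and Coron, Ferroni and Li \cite{CFL} on rank-uniform posets. The passage from tensor powers to the modules $M_d$ follows the plan of \cite[Theorem~39 and Lemma~41]{Su}; we shorten it by using the chromatic polynomial of a cycle.

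\section{Subword order}\label{Background}

We need one topological and one enumerative fact about $A^*$.

\begin{thm}[Bj\"orner {\cite[Theorem 3, Corollary 2]{Bj1}, \cite[Theorem 4.1]{Bj2}}]\label{Shellable}
The order complex of $A^*([1,k])$ is shellable, and so is that of $A^*(T)$ for every nonempty $T\subseteq[1,k]$. In particular, the reduced homology of $A^*(T)$ vanishes outside degree $|T|-1$.
\end{thm}

The module $\alpha(S)$ has as a basis the chains whose set of ranks is exactly $S$; thus $\alpha(\emptyset)$ is trivial. Since $S_n$ preserves rank, the augmented chain complex of $A^*(T)$ is, in degree $i-1$, the sum of the $\alpha(S)$ over the $i$-element subsets $S$ of $T$. Taking its Euler characteristic in the representation ring gives Stanley's formula \cite{St1}:
\begin{equation}\label{Euler}
\tilde H(T)=\sum_{S\subseteq T}(-1)^{|T|-|S|}\alpha(S).
\end{equation}

The enumerative fact is also well known (see \cite{CS} and \cite[Section~3]{Bj1}), and we include the usual greedy argument. For $0\le s\le t$, put
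\[f_{s,t}(q)=\sum_{i=0}^{t-s}\binom ti q^i.\]

\begin{lem}\label{Superwords}
Over an alphabet with $m\ge1$ letters, each word $u$ of length $s$ is a subword of exactly $f_{s,t}(m-1)$ words of length $t$.
\end{lem}

\begin{proof}
Append arbitrary letters to $u$ to obtain a fixed word $u'$ of length $t$, and place a pointer on its first letter. Read a word $w$ of length $t$ from left to right. If the letter being read equals the letter under the pointer, advance the pointer; otherwise call the current position of $w$ a \emph{miss}. This procedure matches the successive letters of $u$ as early as possible, so $u\le w$ if and only if there are at most $t-s$ misses. Exactly $(m-1)^i$ words $w$ have a prescribed set of $i$ misses, because there are $m-1$ choices of letter at a miss and one choice at any other position.
\end{proof}

\section{Chains, descents, and arbitrary rank-selected homology}\label{Tensor}

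In this section we prove the first two parts of Theorem~\ref{Main}. For a subset $S=\{s_1<\cdots<s_p\}$ of $[1,k]$, put $s_0=0$ and
\[a_S(q)=\prod_{i=1}^p f_{s_{i-1},s_i}(q).\]
The first factor, if there is one, equals $(1+q)^{s_1}$. Hence
\begin{equation}\label{MinusOne}
a_\emptyset(q)=1,\qquad\text{and}\qquad a_S(-1)=0\quad\text{for } S\neq\emptyset.
\end{equation}
We evaluate polynomials at $R$ in the representation ring, so that $q^j$ becomes $R^{\otimes j}$.

\begin{prop}[cf.\ {\cite[Theorem 21]{Su}}]\label{Character}
For every $S\subseteq[1,k]$ we have $\alpha(S)=a_S(R)$.
\end{prop}

\begin{proof}
Let $g\in S_n$ fix exactly $m$ letters, so that its trace on $R$ is $m-1$. A chain is fixed by $g$ if and only if its words use only these $m$ letters. The number of such chains with rank set $S$ is $a_S(m-1)$. For $m\ge1$ this follows from Lemma~\ref{Superwords}, by choosing the words from the bottom up, and for $m=0$ it is \eqref{MinusOne}. So the two characters agree.
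\end{proof}

\begin{lem}\label{Descents}
For every $S\subseteq[1,k]$ we have
\[a_S(q)=\sum_{e:\,D(e)\subseteq S}q^{\nu(e)}.\]
\end{lem}

\begin{proof}
Cut $(e_1,\ldots,e_k,e_{k+1})$ into blocks after the positions $s_1,\ldots,s_p$. A position $i\in[1,k]$ lies outside $D(e)$ exactly when $e_i=0$ or $e_i<e_{i+1}$. Thus $D(e)\subseteq S$ if and only if each block consists of zeros followed by strictly increasing positive integers, where either part may be empty. In particular, the blocks can be chosen independently.

The last block ends in $e_{k+1}=0$, so it is entirely zero. Any other block $(e_{s+1},\ldots,e_t)$ is determined by its set of positive entries, a subset of $[1,t]$ of size at most $t-s$. Every such subset occurs: the bound $e_t\le t$ and strict increase already imply all the other bounds $e_{t-j}\le t-j$. This block therefore contributes the factor $f_{s,t}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}, Parts (1) and (2)]
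Part (1) follows from Proposition~\ref{Character} and Lemma~\ref{Descents}. Applying inclusion--exclusion to the lemma gives
\begin{equation}\label{Key}
\sum_{S\subseteq T}(-1)^{|T|-|S|}a_S(q)=\sum_{e:\,D(e)=T}q^{\nu(e)}.
\end{equation}
At $q=R$ the left-hand side is $\tilde H(T)$, by \eqref{Euler} and Proposition~\ref{Character}. This is the decomposition in Part (2). Finally, $e_i$ is nonzero for each $i\in D(e)$, and the position of the last nonzero entry belongs to $D(e)$. Hence $D(e)=T$ implies $|T|\le\nu(e)\le\max T$.
\end{proof}

\section{Colourings of a cycle and $h$-positivity}\label{Permutation}

We now turn to the remaining two parts. A cyclically normal word is a proper colouring of a cycle, and the next lemma is the standard computation of the chromatic polynomial of that graph, read as a character.

\begin{lem}\label{Cycles}
For $j\ge1$ we have $U_j=R^{\otimes j}+(-1)^jR$.
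\end{lem}

\begin{proof}
If $g$ fixes exactly $m$ letters, its trace on $U_j$ is the number of cyclically normal words of length $j$ in those letters. We must show that this number is $(m-1)^j+(-1)^j(m-1)$. For $m=0$ both quantities vanish. For $m\ge1$ the number is the trace of $(J-I)^j$, where $J$ is the $m\times m$ matrix of ones. The eigenvalues of $J-I$ are $m-1$, once, and $-1$, with multiplicity $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}, Parts (3) and (4)]
Put $q=-1$ in \eqref{Key}. By \eqref{MinusOne} only the term $S=\emptyset$ survives on the left, so
\[\sum_{e:\,D(e)=T}(-1)^{\nu(e)}=(-1)^{|T|}.\]
Together with Part (2) and Lemma~\ref{Cycles}, this gives Part (3):
\[\tilde H(T)+(-1)^{|T|}R=\sum_{e:\,D(e)=T}\left(R^{\otimes\nu(e)}+(-1)^{\nu(e)}R\right)=\sum_{e:\,D(e)=T}U_{\nu(e)}.\]

For Part (4), consider a word, or a chain of words, in which exactly $d$ distinct letters appear. Its stabiliser consists of the permutations fixing each of these letters, so its orbit spans a copy of $M_d$. We have $d\ge1$ for a chain with rank set $T$, and $d\ge2$ for a cyclically normal word.
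\end{proof}

This completes the proof of Theorem~\ref{Main}, and with it that of Theorem~\ref{Sundaram}.

\begin{rk}\label{Orbits}
The orbit of a word is determined by which of its positions carry equal letters. Hence $U_j\simeq\bigoplus_{d=2}^n g(j,d)M_d$ for $j\ge2$, where $g(j,d)$ counts the partitions of $[1,j]$ into $d$ blocks with no two cyclically consecutive elements in the same block. These are the graphical Stirling numbers of the cycle \cite{DP, GT}. This supplies the interpretation of the coefficients requested in \cite[Question~5]{Su}.
\end{rk}

\begin{ex}
The rank set $T=\{1,2,5\}$ is not covered by Part (3) of Theorem~\ref{Sundaram}. Take $k=5$. The sequences with $D(e)=T$ are the five of the form $(1,1,0,0,b)$ with $1\le b\le5$, the ten of the form $(1,1,0,a,b)$ with $1\le a<b\le5$, and the six of the form $(1,1,1,a,b)$ with $2\le a<b\le 5$. Therefore
\begin{align*}
\tilde H(T)&=5R^{\otimes3}+10R^{\otimes4}+6R^{\otimes5},\\
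\tilde H(T)-R&=5U_3+10U_4+6U_5=10M_2+55M_3+40M_4+6M_5,
\end{align*}
where terms $M_d$ with $d>n$ are omitted.
\end{ex}

\section{Consecutive ranks, and deleting one rank}

Although they are not needed for Theorem~\ref{Sundaram}, the closed formulas of \cite{Su} for these two families can also be read off from Part (2) of Theorem~\ref{Main}.

\begin{cor}[{\cite[Theorems 15 and 18]{Su}}]
We have
\begin{align*}
\tilde H([r,k])&\simeq\bigoplus_{j=k-r+1}^k\binom kj\binom{j-1}{k-r}R^{\otimes j} &&(1\le r\le k),\\
\tilde H([1,k]\setminus\{r\})&\simeq\binom kr R^{\otimes(k-1)}\oplus\left[\binom kr-1\right]R^{\otimes k} &&(1\le r<k).
\end{align*}
\end{cor}

\begin{proof}
A sequence with $D(e)=[r,k]$ and $e_r=m\in[1,r]$ is specified by the subset of $[1,m-1]$ formed by its positive entries before position $r$, together with a tail $m\ge e_{r+1}\ge\cdots\ge e_k\ge1$. The number of these with $\nu(e)=j$ is
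\[\binom{m-1}{j-1-(k-r)}\binom{m+k-r-1}{k-r}=\binom{m+k-r-1}{j-1}\binom{j-1}{k-r}.\]
Summing over $m$ gives the first formula.

Next, $D(e)=[1,k]\setminus\{r\}$ holds if and only if
\[e_1=\cdots=e_{r-1}=1,\quad e_r\in\{0,1\},\quad e_r<e_{r+1},\quad r+1\ge e_{r+1}\ge\cdots\ge e_k\ge1.\]
The last condition says that $(e_{r+1}-1,\ldots,e_k-1)$ is one of the $\binom kr$ partitions inside a $(k-r)\times r$ rectangle. If $e_r=0$, then $\nu(e)=k-1$ and every such partition is allowed. If $e_r=1$, then $\nu(e)=k$ and only the empty partition is excluded.
\end{proof}

In particular, conjugation of partitions matches the summands for the rank sets $[1,k]\setminus\{r\}$ and $[1,k]\setminus\{k-r\}$. This gives a bijective form of the duality in \cite[Proposition~19]{Su}. It does not give the equivariant homotopy equivalence asked for in \cite[Question~3]{Su}, since our isomorphisms come from comparing characters.

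\begin{qn}
Can one construct, for each $e$ with $D(e)=T$, an explicit equivariant map from $R^{\otimes\nu(e)}$ to the top-dimensional cycles of $A^*(T)$, so that the images form a direct sum decomposition of $\tilde H(T)$?
\end{qn}

\end{document}
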